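# A short proof of existence, uniqueness and exclusion for Pucci–Lane–Emden systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maia, Nornberg and Pacella proved that a superlinear Lane–Emden system with a Pucci operator has either a Dirichlet solution in a ball or a radial ground state, but not both. They also proved that this solution is unique up to scaling, and found explicit regions of exponents for each alternative. Their proof uses a four-dimensional dynamical system. We give a short proof that works directly with the radial equations. In a separate last section, the same method enlarges their regions and yields the critical curve that they conjectured.

## 1. Introduction

Let $N\ge3$ and $0<\lambda\le\Lambda$. For a symmetric matrix $X$ with eigenvalues $e_i$, let
$$\mathcal M^+(X)=\Lambda\sum_{e_i>0}e_i+\lambda\sum_{e_i<0}e_i,$$
and define $\mathcal M^-$ by exchanging $\lambda$ and $\Lambda$. Fix $\mathcal M\in\{\mathcal M^+,\mathcal M^-\}$. Put $\tilde N=1+\frac\lambda\Lambda(N-1)$ for $\mathcal M^+$ and $\tilde N=1+\frac\Lambda\lambda(N-1)$ for $\mathcal M^-$, and set
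$$m=\min\{N,\tilde N\},\qquad n=\max\{N,\tilde N\}.$$

Throughout, $p,q>0$ and $pq>1$. We study $C^2$ solutions of
$$\mathcal M(D^2u)+v^p=0,\qquad \mathcal M(D^2v)+u^q=0,\qquad u,v>0. \tag{1}$$
The system is invariant under the scaling
$$u_\gamma(x)=\gamma^\alpha u(\gamma x),\quad v_\gamma(x)=\gamma^\beta v(\gamma x),\qquad \alpha=\frac{2(p+1)}{pq-1},\quad \beta=\frac{2(q+1)}{pq-1}.$$
We write $d=\alpha+\beta+2$, so that $\frac1{p+1}+\frac1{q+1}=1-\frac2d$.

A *ground state* is a radial solution in $\mathbb R^N$. A *Dirichlet solution* is a solution in a ball $B_R$ that vanishes continuously on $\partial B_R$. Let $\mathcal G$ be the set of pairs $(p,q)$ for which a ground state exists, and $\mathcal C$ the set for which a Dirichlet solution exists.

**Theorem 1** (Maia–Nornberg–Pacella [MNP]).

**(a) Exclusion.** Every pair $(p,q)$ belongs to exactly one of $\mathcal C$ and $\mathcal G$.

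**(b) Uniqueness.** In either case the solution is unique up to scaling, and the central values $(\xi,\eta)=(u(0),v(0))$ form a curve $\eta=c\,\xi^{(q+1)/(p+1)}$. If $(p,q)\in\mathcal C$, every ball carries exactly one Dirichlet solution, and it is radial.

**(c) Existence and nonexistence.** Consider the two numbers
$$\frac m{p+1}+\frac n{q+1},\qquad \frac n{p+1}+\frac m{q+1}. \tag{2}$$
If both exceed $n-2$, then $(p,q)\in\mathcal C$. If both are at most $m-2$, then $(p,q)\in\mathcal G$.

These are the three main results of [MNP], namely Theorems 1.6, 1.1 and 1.5 of the arXiv version. The conditions in (c) describe the regions called $\mathcal R_d^\pm$ and $\overline{\mathcal R_u^\pm}$ there. We do not treat the further results of [MNP] on exterior domains and singular solutions.

Apart from elementary analysis and ODE theory, we quote one result.

**Symmetry theorem** (Moreira dos Santos–Nornberg [MN]). *For $p,q>0$ with $pq>1$, every Dirichlet solution of (1) is radial.*

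Exactly as in [MNP], it serves only to reduce the statements about balls to radial ones.

### Previous work

For the Laplacian, Theorem 1 is classical; see Mitidieri [M], Serrin–Zou [SZ], Dalmasso [D] and Bidaut-Véron–Giacomini [BG]. Felmer and Quaas [FQ] found the critical exponent for the scalar Pucci equation. For the Pucci system, Quaas–Sirakov [QS] and Armstrong–Sirakov [AS] excluded ground states when $\max\{\alpha,\beta\}\ge\tilde N-2$.

The only proof of Theorem 1 that I know is the original one. It transforms (1) into a piecewise quadratic flow in $\mathbb R^4$ and studies a two-dimensional unstable manifold. It then classifies the blow-up of the trajectories on that manifold and counts connected components of a separating set. Uniqueness uses the weak and strong maximum principles, and also the flow when an exponent is below $1$. Part (c) uses a discontinuous energy defined by four formulas.

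### What is new

Sections 2–4 prove all of Theorem 1 without the flow or its invariant manifolds. Both operators and all exponents are treated together. There are three simplifications.

1. Dirichlet solutions and ground states are one object: a radial solution whose components vanish at the same radius $R\le\infty$. One comparison of *derivatives* then gives both uniqueness statements and $\mathcal C\cap\mathcal G=\emptyset$.
2. In the existence proof, two explicit inequalities at a single radius replace the blow-up analysis.
3. Part (c) follows from one identity for one continuous function.

Several ideas are borrowed. Uniqueness by scaling and comparison goes back to Dalmasso and is used in [MNP]. The comparison of derivatives is standard for the Laplacian; see for example [GHPY, Lemma 2.4]. Existence by shooting and connectedness follows Serrin and Zou. In each concavity region, our Pohozaev function equals the energy of [MNP] without its weight, and our choice of weight is modelled on theirs.

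The method also gives the following result, which to my knowledge is new for Pucci systems. It is proved in Section 5 and is not needed for Theorem 1.

**Theorem 2.**

**(a)** If $(p_1,q_1)\in\mathcal C$, $p\le p_1$, $q\le q_1$ and $pq>1$, then $(p,q)\in\mathcal C$.

**(b)** Each component of a Dirichlet solution changes concavity exactly once.

**(c)** If $d>n$, then $(p,q)\in\mathcal C$. If $d\le m$, then $(p,q)\in\mathcal G$.

**(d)** If $m>2$, then $\mathcal C$ is connected, and a continuous curve separates $\mathcal C$ from $\mathcal G$.

Part (c) extends the regions of Theorem 1(c) to the critical hyperbolas of dimensions $n$ and $m$. Part (d) was conjectured in [MNP].

## 2. The radial equations

Divide $\mathcal M^+$ by $\lambda$, or $\mathcal M^-$ by $\Lambda$; this amounts to a fixed dilation of $x$. On radial functions the operator becomes
$$\mathcal Mw=\mu(w'')+(N-1)\,\mu(w'/r),\qquad 
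\mu(t)=\begin{cases}t,&t\le0,\\[2pt] \frac{N-1}{\tilde N-1}\,t,&t>0.\end{cases} \tag{3}$$
From now on all solutions are radial, and $N>2$ and $\tilde N>1$ may be any real numbers.

**Lemma 3.** *Let $f,g\in C^2[0,\rho]$ with $f'(0)=g'(0)=0$, and suppose $\mathcal Mf\ge\mathcal Mg$ on $(0,\rho)$. Then $f'(\rho)\ge g'(\rho)$, with equality only if $\mathcal Mf=\mathcal Mg$ on $(0,\rho)$.*

*Proof.* The difference quotients of $\mu$ lie between two positive constants. So $w=f'-g'$ satisfies $c_1w'+c_2w/r=\mathcal Mf-\mathcal Mg$, where $c_1,c_2$ are measurable functions lying between positive constants. With $F(r)=\exp\left(-\int_r^\rho \frac{c_2}{c_1}\frac{\mathrm dt}{t}\right)\in(0,1]$,
$$w(\rho)=\int_0^\rho(Fw)'\,\mathrm dr=\int_0^\rho\frac F{c_1}\,(\mathcal Mf-\mathcal Mg)\,\mathrm dr.\qquad\square$$

**Shots.** For $\xi,\eta>0$, the *shot* with data $(\xi,\eta)$ is the solution of (1) with
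$$u(0)=\xi,\qquad v(0)=\eta,\qquad u'(0)=v'(0)=0,$$
on its maximal interval of positivity $[0,R)$. We call $R\le\infty$ its radius.

The shot exists and is unique. At each fixed $r<R$, the values $u,v,u',v'$ are defined for nearby data and depend continuously on the data. To see this, note that the equations force $u''(0),v''(0)<0$. So near $0$ the operator is the Laplacian, and the problem reads
$$u(r)=\xi-\int_0^r\!\!\int_0^t(\tau/t)^{N-1}v(\tau)^p\,\mathrm d\tau\,\mathrm dt,\qquad 
v(r)=\eta-\int_0^r\!\!\int_0^t(\tau/t)^{N-1}u(\tau)^q\,\mathrm d\tau\,\mathrm dt.$$
On a short interval the contraction principle gives a unique solution. It has $u'',v''<0$ and depends continuously on the data in $C^2$. For $r>0$, the system is a locally Lipschitz ODE as long as $u,v>0$.

**Estimates.** Lemma 3 with $f=0$ gives $u',v'<0$ on $(0,R)$. Hence $v(r)^p\le-\mathcal Mu\le\eta^p$ on $(0,r)$. Since $\mathcal M\big(-cr^2/(2N)\big)=-c$ for $c>0$, Lemma 3 also gives
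$$v^p\le \frac{N|u'|}r\le\eta^p,\qquad\text{and likewise}\qquad u^q\le\frac{N|v'|}r\le\xi^q. \tag{4}$$

Put $k(r)=N$ where $u''\le0$, and $k(r)=\tilde N$ where $u''>0$. Define $\ell(r)$ in the same way from $v$. The equation for $u$ becomes
$$u''+\frac{k-1}r\,u'=-\frac{k-1}{N-1}\,v^p. \tag{5}$$
Since $k\le n$ and $u'<0$, we get $u''+(n-1)u'/r<0$. Therefore
$$r^{n-1}|u'|\ \text{ is increasing,}\qquad\text{and so}\qquad u(r)\ge r^{n-1}|u'(r)|\int_r^Rt^{1-n}\,\mathrm dt. \tag{6}$$
The same holds for $v$.

*If $R<\infty$,* then $u'',v''$ are bounded by (4) and (5), so $u,v,u',v'$ extend continuously to $R$. We have $u'(R),v'(R)<0$ by (6), and $u(R)v(R)=0$ by maximality.

*If $R=\infty$,* then (4) and (6) give
$$(n-2)u\ge r|u'|\ge r^2v^p/N,\qquad (n-2)v\ge r|v'|\ge r^2u^q/N.$$
Substituting each chain into the other and using $pq>1$, we obtain
$$u+r|u'|\le Cr^{-\alpha},\qquad v+r|v'|\le Cr^{-\beta}. \tag{7}$$
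In particular $u(\infty)=v(\infty)=0$.

Call a shot *balanced* if $u(R)=v(R)=0$. The balanced shots are exactly the Dirichlet solutions ($R<\infty$) and the ground states ($R=\infty$).

## 3. Proof of Theorem 1(a) and (b)

Scaling changes the data to $(\gamma^\alpha\xi,\gamma^\beta\eta)$ and the radius to $R/\gamma$. Also $\beta/\alpha=(q+1)/(p+1)$. So (a) and (b) both follow from the next statement.

**Proposition 4.** *Up to scaling, there is exactly one balanced shot.*

*Proof of uniqueness.* Let $(u,v)$ and $(\bar u,\bar v)$ be balanced shots with radii $R$ and $\bar R$, scaled so that $u(0)=\bar u(0)$. If $v(0)=\bar v(0)$, they coincide. Otherwise we may assume $v(0)>\bar v(0)$. Put $\rho=\min\{R,\bar R\}\le\infty$.

As long as $v>\bar v$, we have $\mathcal M\bar u>\mathcal Mu$. By Lemma 3, $\bar u-u$ is then strictly increasing, hence positive. This gives $\mathcal Mv>\mathcal M\bar v$, so $v-\bar v$ is increasing too and cannot reach zero.

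Thus both differences are positive and increasing on all of $(0,\rho)$. It follows that $v(\rho)>0$ and $\bar u(\rho)>0$. The first inequality excludes $\rho=R$ and the second excludes $\rho=\bar R$, a contradiction.

*Proof of existence.* The data of the unbalanced shots form two disjoint sets,
$$U=\{(\xi,\eta):R<\infty,\ u(R)=0<v(R)\},\qquad V=\{(\xi,\eta):R<\infty,\ v(R)=0<u(R)\}.$$
Since $(0,\infty)^2$ is connected, it suffices to show that both are nonempty and open. By symmetry we consider only $U$.

Take $\xi=1$ and $\eta>1+(2N)^{1/p}$. For $r<\min\{1,R\}$, (4) gives $v\ge\eta-1$, and then $u\le1-(\eta-1)^pr^2/(2N)$. Hence $R<1$ and $v(R)>0$, so $U$ is nonempty.

Now take any shot with data in $U$. If $S>R$ is close to $R$, the inequalities
$$u(r)<r^{n-1}|u'(r)|\int_r^St^{1-n}\,\mathrm dt,\qquad v(r)>\frac{\xi^q}{2N}(S^2-r^2)$$
hold at $r=R$, and hence at some $r\in(0,R)$. With these $r$ and $S$ fixed, they persist for all nearby data. For such a nearby shot, the first inequality and (6) show that its radius is less than $S$. The second inequality and $|v'(t)|\le\xi^qt/N$ show that $v$ is still positive at that radius. So $U$ is open. $\square$

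## 4. Proof of Theorem 1(c)

Let $(u,v)$ be a balanced shot. Define
$$a=u''-\frac{u'}r,\qquad b=v''-\frac{v'}r,\qquad A=\frac{va}{p+1},\qquad B=\frac{ub}{q+1},$$
and
$$P=u'v'-A-B.$$
By the equations, these functions are locally Lipschitz on $(0,R)$. They tend to $0$ as $r\to0$. By (4),
$$\mu(u'')=-v^p-(N-1)u'/r\ge u'/r=\mu(u'/r).$$
Hence $A\ge0$, and likewise $B\ge0$.

**The identity.** Equation (5) says that $a=-ku'/r-\frac{k-1}{N-1}v^p$. Two locally Lipschitz functions that agree on a set have the same derivative almost everywhere on that set. Since $k$ takes at most two values, we may therefore differentiate as if $k$ were constant. Using $(u'/r)'=a/r$, we get almost everywhere
$$va'=-\frac kr\,va+pv'\Big(a+\frac kr\,u'\Big),\qquad\text{that is,}\qquad A'=v'a+\frac kr\Big(\frac p{p+1}\,u'v'-A\Big).$$
The symmetric formula holds for $B'$, and $(u'v')'=v'a+u'b+2u'v'/r$. So for any function $s(r)$,
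$$rP'+sP=\delta\,u'v'+(k-s)A+(\ell-s)B, \tag{8}$$
where
$$\delta=\frac k{p+1}+\frac \ell{q+1}-(k+\ell-s-2).$$

We shall take $s=\min\{k,\ell\}$ or $s=\max\{k,\ell\}$. Where $k=\ell$, both choices give $\delta=2(1-k/d)$. Where $k\ne\ell$, $\delta$ is one of the numbers (2), minus $n-2$ for the first choice and minus $m-2$ for the second.

Fix $r_1\in(0,R)$ and let $E(r)=\exp\int_{r_1}^r s(t)\,\mathrm dt/t$. Then $EP$ is locally Lipschitz and tends to $0$ as $r\to0$. Its derivative has the sign of (8).

**Suppose both numbers (2) exceed $n-2$.** Then $\frac n{p+1}+\frac n{q+1}>n-2$, which means $d>n$. Take $s=\min\{k,\ell\}$. Then $\delta>0$ everywhere and (8) is positive, so $EP$ is positive and increasing. If $R=\infty$, then (7) gives, for large $r$,
$$EP\le Cr^n\,u'v'\le C'r^{\,n-d}\to0,$$
a contradiction. Hence $R<\infty$ and $(p,q)\in\mathcal C$.

**Suppose both numbers (2) are at most $m-2$.** Then $\frac m{p+1}+\frac m{q+1}\le m-2$, which means $d\le m$. Take $s=\max\{k,\ell\}$. Then $\delta\le0$ everywhere and (8) is nonpositive, so $P\le0$. If $R<\infty$, then $a,b$ are bounded and $u(R)=v(R)=0$. Thus $P\to u'(R)v'(R)>0$ as $r\to R$, a contradiction. Hence $R=\infty$ and $(p,q)\in\mathcal G$.

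This completes the proof of Theorem 1. $\square$

## 5. A complement: proof of Theorem 2

We use the sliding method [BN] along the scaling group, applied to logarithmic derivatives. For a component $w$ of a shot, put
$$h_w(r)=-\frac{w'(r)}{r\,w(r)},\qquad h_w(0)=-\frac{w''(0)}{w(0)}.$$
This function is positive and continuous on $[0,R)$, and $h_{w_\gamma}(r)=\gamma^2h_w(\gamma r)$.

**Lemma 5.** *Let $(u,v)$ be a Dirichlet solution of radius $1$, possibly for other exponents and another operator of the form (3). Suppose that $-\mathcal Mu/v^p$ and $-\mathcal Mv/u^q$ are nonincreasing. Then every shot $(\bar u,\bar v)$ for $\mathcal M,p,q$ with radius greater than $1$ satisfies*
$$h_u>h_{\bar u}\quad\text{and}\quad h_v>h_{\bar v}\quad\text{on }[0,1).$$
*In particular, there is no ground state for $\mathcal M,p,q$.*

*Proof.* By (6), $h_u$ and $h_v$ tend to $\infty$ as $r\to1$. Hence $\gamma^2h_{\bar u}(\gamma r)/h_u(r)$ and $\gamma^2h_{\bar v}(\gamma r)/h_v(r)$ extend continuously to $(\gamma,r)\in[0,1]^2$. They vanish when $\gamma=0$ or $r=1$.

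Suppose the claim fails. After rescaling $(\bar u,\bar v)$ by a suitable $\gamma\in(0,1]$, we then have $h_u\ge h_{\bar u}$ and $h_v\ge h_{\bar v}$, with equality in one of them at some $r_0\in[0,1)$. By symmetry, assume it is the first. Let $g=c\bar u$, where $c$ is chosen so that $g(r_0)=u(r_0)$. Then $u'=g'$ and $u''=g''$ at $r_0$. For $r_0=0$ this follows from the definition of $h$. For $r_0>0$ it holds because $h_u-h_{\bar u}$ has an interior minimum equal to zero.

Therefore the quotient
$$\frac{\mathcal Mu}{\mathcal Mg}=\frac1c\cdot\frac{-\mathcal Mu}{v^p}\cdot\Big(\frac v{\bar v}\Big)^p$$
equals $1$ at $r_0$. The middle factor is nonincreasing by hypothesis. The last factor is positive and nonincreasing, since $h_v\ge h_{\bar v}$. As $\mathcal Mg<0$, it follows that $\mathcal Mu\le\mathcal Mg$ on $(0,r_0)$ and $\mathcal Mu\ge\mathcal Mg$ on $[r_0,1)$.

Since $u'(r_0)=g'(r_0)$, the equality case of Lemma 3 gives $\mathcal Mu=\mathcal Mg$ on $(0,r_0)$. So $\mathcal Mu\ge\mathcal Mg$ on all of $(0,1)$, and $u'\ge g'$ by Lemma 3. Integrating from $r_0$ gives $0=u(1)\ge g(1)>0$, a contradiction.

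Finally, a ground state would satisfy $h_u(0)>\gamma^2h_{\bar u}(0)$ for every $\gamma>0$, which is impossible. $\square$

**Proof of (a).** For a Dirichlet solution with exponents $(p_1,q_1)$, the functions $-\mathcal Mu/v^p=v^{p_1-p}$ and $-\mathcal Mv/u^q=u^{q_1-q}$ are nonincreasing. Apply Lemma 5 and Theorem 1(a).

**Proof of (b).** Let $(u,v)$ be a Dirichlet solution of radius $1$, and let $0<\gamma<1$. Lemma 5 with $(\bar u,\bar v)=(u_\gamma,v_\gamma)$ shows that $v/v_\gamma$ is strictly decreasing. Fix $r\in(0,1)$ and put $c=(v(r)/v_\gamma(r))^p$. Then $\mathcal M(cu_\gamma)>\mathcal Mu$ on $(0,r)$, so $c|u_\gamma'(r)|<|u'(r)|$ by Lemma 3. Since $\beta p=\alpha+2$, this says that $Z(r)<Z(\gamma r)$, where $Z=rv^p/|u'|$.

Set $z=ru''/|u'|$. The equation for $u$ reads $\mu(z)=N-1-Z$, so *$z$ is strictly increasing*. It tends to $-1$ as $r\to0$. It is positive near $r=1$, where $Z\to0$. Hence $u''$ changes sign exactly once. The same argument applies to $v$.

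**Proof of (c).** For real $j>2$, the operator $\Delta_jw=w''+(j-1)w'/r$ is (3) with $N=\tilde N=j$. By Sections 3 and 4, it has a Dirichlet solution if $d>j$ and a ground state if $d\le j$.

For a function $w$ with $w'<0$, write $z=rw''/|w'|$. Then
$$-\Delta_jw=(j-1-z)\frac{|w'|}r,\qquad -\mathcal Mw=\frac{N-1}{k-1}\,(k-1-z)\frac{|w'|}r,$$
where $k=N$ for $z\le0$ and $k=\tilde N$ for $z>0$. So $\mathcal Mw/\Delta_nw$ and $\Delta_mw/\mathcal Mw$ are continuous functions of $z$ on the intervals where their denominators are negative. Since $m\le k\le n$, both are nonincreasing in $z$.

If $d>n$, take a Dirichlet solution $(u,v)$ for $\Delta_n$. By the proof of (b), $z$ increases with $r$. So $-\mathcal Mu/v^p=\mathcal Mu/\Delta_nu$ is nonincreasing, and likewise for $v$. Lemma 5 and Theorem 1(a) give $(p,q)\in\mathcal C$.

If $d\le m$, then $m>2$ and $\Delta_m$ has a ground state. Suppose $\mathcal M$ had a Dirichlet solution $(u,v)$. Then $-\Delta_mu/v^p=\Delta_mu/\mathcal Mu$ would be nonincreasing, and likewise for $v$. This contradicts Lemma 5 for the operator $\Delta_m$. Hence $(p,q)\in\mathcal G$.

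**Proof of (d).** Use the coordinates $x=\log(p/q)\in\mathbb R$ and $y=\log(pq)>0$, and let $H(x)=\sup\{y:(x,y)\in\mathcal C\}$. For fixed $x$, we have $d\to\infty$ as $y\to0$, and $d\to2<m$ as $y\to\infty$. So $0<H(x)<\infty$ by (c).

By (a), if $(x,y)\in\mathcal C$ and $0<y'\le y-|x-x'|$, then $(x',y')\in\mathcal C$. Hence $H$ is $1$-Lipschitz, and every point below its graph lies in $\mathcal C$. Every point above the graph lies in $\mathcal G$, by Theorem 1(a). Thus $\mathcal C$ is connected, and its boundary in $\{pq>1\}$ is the graph of $H$. $\square$
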